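\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{Differentially Private Fair Division:\\
Consensus in Polynomial Time and Optimal Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents with nonnegative additive utilities over $m$ indivisible goods, under pure entry-level differential privacy. For a fixed privacy parameter, \citet{D26} obtained consensus envy-freeness up to $O(\sqrt n+\log^3m)$ goods in exponential time. We obtain $O(\sqrt n+\log^{3/2}m\sqrt{\log n})$ in expected polynomial time, with the same improvement for private multicolor discrepancy.

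For ordinary envy-freeness we determine the optimal bound. An $\eps$-private mechanism achieves envy-freeness up to $O(\log(n/\beta)/\eps)$ goods with probability $1-\beta$, for every number of goods and arbitrary additive utilities. This matches the known lower bound in $n$, $\beta$ and $\eps$. The mechanism runs in polynomial time unless $m$ is doubly exponential in $n$.
\end{abstract}

\section{Introduction}
An allocation of indivisible goods is \emph{envy-free up to $c$ goods} (EF$c$) if no agent prefers another bundle to her own once at most $c$ goods are deleted from it. Without further constraints, $c=1$ is always possible \citep{LMMS04}. A published allocation, however, carries information about the utilities behind it. \citet{MS25} asked how large $c$ must be when each agent's value for each good is protected by differential privacy. They achieved $c=O(n\log m/\eps)$.

For additive utilities, the main theorem of \citet{D26} lowers this to $O(\sqrt n+\eps^{-1}\log^3m)$. It also gives \emph{consensus} EF$c$, in which every agent accepts the comparison between every two bundles. The $\sqrt n$ term is necessary for consensus \citep{MM26}. That theorem leaves two gaps. Its running time is $m^{O(n)}$, and for ordinary EF$c$ it is far from the $\Omega(\log n/\eps)$ lower bound proved in the same paper. We address both.

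\paragraph{Consensus fairness and multicolor discrepancy.}
For $k$ bundles and failure probability $\beta$, we achieve consensus EF$c$ in expected polynomial time with
\begin{equation}\label{eq:bound}
 c=O\!\left(\sqrt n+\frac{\log m}{\eps}
   \sqrt{\log\frac{nk}{\beta}\,\log\frac{nkm}{\beta}}\right)
\end{equation}
(Theorem~\ref{thm:consensus}). The earlier privacy term was $\eps^{-1}\log^2m\log(nkm/\beta)$, so we also save a factor of at least $\log m$ in that term. The same bound holds for multicolor discrepancy (Theorem~\ref{thm:disc}). It is optimal when the $\sqrt n$ term dominates. We do not claim that its privacy term is optimal.

\paragraph{The optimal bound for envy-freeness.}
For ordinary EF$c$ we achieve $c=O(\log(n/\beta)/\eps)$, with no dependence on $m$ and no assumption on the values (Theorem~\ref{thm:ef}). This determines the optimal $c$ up to a constant for all $m\ge n\log(n/\beta)$ (Corollary~\ref{cor:tight}). The mechanism is efficient for $m\le\exp((n/\beta)^n)$. For larger $m$ it uses one distribution that we do not know how to sample efficiently.

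\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Fairness & \citet{D26} & This paper & Lower bound\\
\midrule
Consensus EF$c$ & $O(\sqrt n+\log^3m)$ & $O(\sqrt n+\log^{3/2}m\sqrt{\log n})$ & $\Omega(\sqrt n)$\\
 & time $m^{O(n)}$ & polynomial time & \\
\addlinespace
EF$c$ & $O(\sqrt n+\log^3m)$ & $O(\log n)$ & $\Omega(\log n)$\\
\addlinespace
EF$c$, $D$ public values & $\operatorname{polylog}(mD)$ & $O(\log n)$ & $\Omega(\log n)$\\
\bottomrule
\end{tabular}
\caption{Deletions under entry-level privacy, for $k=n$, fixed $\eps$, inverse-polynomial $\beta$, and sufficiently many goods. The first lower bound is from \citet{MM26} and the other two are from \citet{D26}.}
\end{table}

\subsection{Technical overview}
\paragraph{Private multicolor discrepancy.}
The exponential time in \citet{D26} comes from sampling discrete partial colorings. We take continuous steps inside the largest box centered at the current fractional point. Their weighted law is log-concave, which gives an efficient sampler and a tail bound for each row. The steps are symmetric, so their privacy errors add as a martingale.

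\paragraph{From discrepancy to consensus fairness.}
Each valuation must be scaled and capped, and one changed utility can move the scale a long way. We select the total mass of the scaled vector privately and let that mass determine the scale. For a fixed mass, the vector has constant $\ell_1$ sensitivity.

\paragraph{Envy-freeness.}
We use a variant of envy-cycle elimination that can be run backward. When goods arrive in uniformly random order, the probability of an outcome is then a fixed multiple of the probability that it passes a few final comparisons. The earlier comparisons cost no privacy.

To remove the dependence on $m$, we run this procedure only on a hidden reserve of highly ranked goods. The other goods are first divided by a coarse consensus partition, whose errors the reserve corrects. Membership in the reserve depends on the utilities. It stays private because each good enters with probability only $\eps$, and its entry raises the probability of any outcome by at most a constant factor.

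\subsection{Related work}
The closest work is \citet{D26}. From it we take the sampler widths, the conditioning on a public progress event, and the privacy budgets for the recursion of \citet{DS03}. The use of top-ranked goods to turn discrepancy into deletions is due to \citet{MS22}.

Partial coloring underlies the theorem of \citet{Spe85}, and its Gaussian-measure form goes back to \citet{Glu89} and \citet{Gia97}. \citet{Ban10} and \citet{LM12} gave efficient nonprivate algorithms. Our update rule and square-root potential follow the polarizing walks of \citet{CHHL19}.

Run backward, our envy-free procedure is a form of deferred acceptance \citep{GS62}. Its forward steps resemble Scarf's pivots for stable matching; see \citet{FHS23}. Shifting one shared noise variable to handle many one-sided comparisons is the idea of the sparse vector technique \citep{DR14}.

\section{Preliminaries}
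Throughout, $m\ge2$, $0<\eps\le1$ and $0<\beta<1/2$. Logarithms are natural, and $C$ is a universal constant whose value may change. For a vector $y$, put $y(S)=\sum_{g\in S}y(g)$. For a matrix, $\norm{V}_1$ is the sum of the absolute entries, and $V_T$ is the restriction to the columns in $T$. We write $e^{\pm a}$ for a factor in $[e^{-a},e^a]$.

\paragraph{Fairness.}
The rows $v_1,\dots,v_n$ of $V\in\mathbb R_{\ge0}^{n\times m}$ are the valuations. A partition $(A_1,\dots,A_k)$ of $[m]$ is \emph{consensus EF$c$} if for all $i,j,j'$ some $R\subseteq A_{j'}$ with $|R|\le c$ satisfies $v_i(A_j)\ge v_i(A_{j'}\setminus R)$. Ordinary EF$c$ has $k=n$ and requires this only for $j=i$. Each agent ranks the goods by value, with ties broken by label, and $H_i^r$ denotes her top $r$ goods. We may pad an instance with worthless goods and discard them afterward.

\paragraph{Differential privacy.}
A mechanism is \emph{entry-level $\eps$-DP} if replacing one entry of $V$ changes the probability of every output event by a factor $e^{\pm\eps}$. Only the allocation is released. We use composition, postprocessing and the exponential mechanism \citep{DR14}.

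\paragraph{Sampling and concentration.}
As in \citet{D26}, real arithmetic, elementary functions and uniform draws have unit cost. We use the following results.
\begin{itemize}
\item Let $f$ be convex and $\Lambda$-Lipschitz on $[-1,1]^d$. One can sample a density that is everywhere within $e^{\pm\xi}$ of the one proportional to $e^{-f}$, with an expected $\operatorname{poly}(d,\Lambda,\log(1/\xi))$ operations and evaluations of $f$ \citep[Theorem~2.1]{MV22}.
\item Under a standard Gaussian, a symmetric convex set and a symmetric slab are nonnegatively correlated (the Khatri--\v Sid\'ak lemma).
\item Linear images of log-concave laws are log-concave (Pr\'ekopa's theorem).
\end{itemize}
We also use Hoeffding's inequality, Freedman's maximal inequality, and Chernoff bounds for sampling with or without replacement.

\section{Private multicolor discrepancy}
\begin{theorem}[Private multicolor discrepancy]\label{thm:disc}
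Let $2\le k\le m$. An algorithm with expected running time $\operatorname{poly}(n,m)$ maps $V\in[0,1]^{n\times m}$ to a partition such that, with probability at least $1-\beta$,
\[
 \max_{i,j}\left|v_i(A_j)-\frac{v_i([m])}k\right|
 \le C\left(\sqrt n+\frac{\log m}{\eps}
   \sqrt{\log\frac{nk}{\beta}\,\log\frac{nkm}{\beta}}\right).
\]
Its output probabilities change by a factor $e^{\pm\eps}$ whenever $\norm{V-V'}_1\le1$.
\end{theorem}

We analyze one step, iterate it to round a fractional vector, and then split recursively.

\subsection{Sampling a fractional step}
Fix $T\subseteq[m]$, $x\in[0,1]^T$ and $0<\lambda\le1$. With $\chi(t)=\sqrt{t(1-t)}$, put
\[
 d_g=\min\{x_g,1-x_g\},\qquad q=q(x)=\sum_{g\in T}\chi(x_g),\qquad
 w=C_0\min\{n/\sqrt q,\,(nq)^{1/4}\}.
\]
Note that $d_g\le\chi(x_g)\le\sqrt{d_g}$. A vector $z\in[-1,1]^T$ moves $x$ to $x+d\odot z\in[0,1]^T$, where $\odot$ is the coordinatewise product. Its error in row $i$ is $e_i(z)=\sum_gV_{ig}d_gz_g$.

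Let $\pi_0$ be the standard Gaussian conditioned on $[-1,1]^T$, and define
\[
 \pi(dz)\propto\exp\Bigl(-\lambda\sum_i(|e_i(z)|-w)_+\Bigr)\pi_0(dz).
\]
Let $\mathcal P$ be the event that both $q(x+d\odot z)$ and $q(x-d\odot z)$ are at most $0.995\,q$. This event is symmetric and does not depend on $V$.

\begin{lemma}[One step]\label{lem:step}
There are universal constants $C_0,q_0$ such that the following hold when $q\ge q_0$.
\begin{enumerate}
\item[(i)] $\pi(\mathcal P)\ge1/2$.
\item[(ii)] Under $\pi(\cdot\mid\mathcal P)$, each $e_i$ is symmetric and $\Prob[|e_i|>w+t]\le2e^{-\lambda t}$ for $t\ge0$.
\item[(iii)] Replacing $V$ by $V'$ changes the log-density of $\pi(\cdot\mid\mathcal P)$ by at most $\lambda\norm{V_T-V'_T}_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Progress.}
Coordinates with $d_g=0$ do not move. For the others, $\chi\le\sqrt{2d_g}$ on $[x_g-d_g,x_g+d_g]$. Since $\chi''=-1/(4\chi^3)$,
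\[
 \frac{\chi(x_g+d_gz_g)+\chi(x_g-d_gz_g)}2
 \le\chi(x_g)-\frac{\sqrt{d_g}\,z_g^2}{16\sqrt2}
 \le\Bigl(1-\frac{z_g^2}{23}\Bigr)\chi(x_g).
\]
Under $\pi_0$ the coordinates are independent and symmetric, with $\E z_g^2>1/4$. Hence $\E q(x+d\odot z)\le0.99q$. The summands lie in $[0,\sqrt{2d_g}]$ and $\sum_gd_g\le q$. Hoeffding's inequality gives $\pi_0(\mathcal P^c)\le2e^{-aq}$ with $a=1/40000$.

For a standard normal $Z$ and all $t>0$, we have $-\log\Prob[|Z|\le t]\le C\min\{t^{-1},t^{-4}\}$. Since $\sum_gd_g^2\le q$, the Khatri--\v Sid\'ak lemma gives, for $C_0\ge1$,
\[
 \pi_0\bigl(|e_i|\le w\text{ for all }i\bigr)
 \ge\Prob[|Z|\le w/\sqrt q]^n\ge e^{-Cq/C_0}.
\]
For large $C_0$, the normalizer of $\pi$ is therefore at least $e^{-aq/2}$. The weights are at most one, so $\pi(\mathcal P^c)\le2e^{-aq/2}$. Take $q_0=4/a$.

\emph{Row tails.}
Assume $e_i$ is not identically zero, and omit its factor from $\pi$. The remaining law is even and log-concave, so under it $e_i$ has an even density that is nonincreasing on $[0,\infty)$. After the factor is restored, the density at $y+t$ is at most $e^{-\lambda t}$ times the density at $y$, for every $y\ge w$. Thus $\pi(|e_i|>w+t)\le e^{-\lambda t}$. Conditioning on $\mathcal P$ keeps the symmetry and at most doubles this bound.

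\emph{Privacy.}
Since $d_g\le1/2$, the logarithm of the weight changes by at most $\lambda\norm{V_T-V'_T}_1/2$. So does the logarithm of its integral over $\mathcal P$.
\end{proof}

\subsection{Rounding fractional vectors}
While $q(x)\ge q_0$, draw $z\sim\pi(\cdot\mid\mathcal P)$ and replace $x$ by $x+d\odot z$. Then round each coordinate to a nearest integer. This takes at most $J=\lceil200\log m\rceil$ steps.

\begin{proposition}[Private rounding]\label{prop:round}
Let $x$ be the starting vector, $y$ the output, and $0<\beta_0<1/2$. With probability at least $1-\beta_0$,
\[
 \norm{V_T(y-x)}_\infty\le C\left(\sqrt n+\frac1\lambda
 \sqrt{\log\frac n{\beta_0}\,\log\frac{nm}{\beta_0}}\right).
\]
The privacy loss between $V$ and $V'$ is at most $J\lambda\norm{V_T-V'_T}_1$.
\end{proposition}
\begin{proof}
Privacy follows by composition. The successive values of $q$ decrease geometrically, so the widths form two geometric series, on either side of $q=n$, with total $O(\sqrt n)$. The last rounding costs at most $\sum_gd_g\le q_0$.

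It remains to sum the excesses $Y=\operatorname{sgn}(e_i)(|e_i|-w)_+$. Conditional on the past, Lemma~\ref{lem:step}(ii) gives
\[
 \E e^{\theta Y}\le1+2\sum_{r\ge1}(\theta/\lambda)^{2r}\le e^{3\theta^2/\lambda^2}
 \qquad(|\theta|\le\lambda/2).
\]
The sum of at most $J$ excesses is therefore at most $C(\sqrt{Jt}+t)/\lambda$ in absolute value, except with probability $2e^{-t}$. Take $t=\log(2n/\beta_0)$ and a union bound over the rows.
\end{proof}

\subsection{From two colors to multicolor discrepancy}
\begin{proof}[Proof of Theorem~\ref{thm:disc}]
If $\eps<1/m$, any fixed partition suffices. Otherwise start from $([m],k)$. At a node $(T,t)$ with $t\ge2$, round $(\lfloor t/2\rfloor/t)\one_T$ with $\lambda_t=\eps/(8J\sqrt t)$ and $\beta_0=\beta/(2k)$. Recurse on the ones with $\lfloor t/2\rfloor$ bundles and on the zeros with $\lceil t/2\rceil$ bundles.

Each child $(T',t')$ has $t/3\le t'\le2t/3$, so $\sum t^{-1/2}<4$ over the internal nodes of any path. If the rounding error is $E_t$, then $|v_i(T')/t'-v_i(T)/t|\le3E_t/t$. Summing along a path and using Proposition~\ref{prop:round} proves the error bound with probability $1-\beta/2$. In a fixed transcript each column follows one path, so the privacy loss is at most $\eps\norm{V-V'}_1/2$.

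The negative log-density of $\pi$ is convex and $O(n\sqrt m)$-Lipschitz on the cube. Sample it to accuracy $\xi=\eps/(8kJ)$ and repeat until $\mathcal P$ holds. This takes $O(1)$ trials in expectation, and the accepted density is within $e^{\pm2\xi}$ of $\pi(\cdot\mid\mathcal P)$. There are at most $kJ$ steps, so the output law is within $e^{\pm\eps/4}$ of the ideal one. The failure probability is then at most $\beta$, and the privacy loss is at most $\eps$.
\end{proof}

\section{Consensus fairness}
\begin{theorem}[Private consensus fairness]\label{thm:consensus}
For nonnegative additive utilities and $k\ge2$ bundles, an entry-level $\eps$-DP mechanism with expected running time $\operatorname{poly}(n,m,k)$ achieves consensus EF$c$ with probability at least $1-\beta$, where $c$ satisfies \eqref{eq:bound}.
\end{theorem}

\subsection{A stable normalization}\label{sec:normal}
This subsection concerns one valuation $v$ and is also used in Section~\ref{sec:ef}. Fix an even integer $Q\ge2$ and $N=2^rQ$ with $r\ge2$. Pad so that $m\ge N$.

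For $p>0$ let $v^{[p]}(g)=\min\{1,v(g)/p\}$, and let $v^{[0]}$ be the indicator of the support of $v$. Given a \emph{mass} $0<\mu\le N/4$, let $p$ be the least nonnegative number with $v^{[p]}(H^N)\le\mu$, and put $u=u^\mu=v^{[p]}$. By continuity, $u(H^N)=\mu$ whenever $p>0$.

\begin{lemma}[Stability at a fixed mass]\label{lem:mass}
Let $v,v'$ differ only at $g$, and normalize both with mass $\mu$. Suppose $p'\le p$ and put $\tilde u=v^{[p']}$. Then $\tilde u$ agrees with $u'$ outside $g$, $\tilde u\ge u$, and $(\tilde u-u)(H^N)\le1$. Moreover, $u=\alpha\tilde u$ outside $H^{N/2}$ for some $\alpha\in[0,1]$.
\end{lemma}
\begin{proof}
The first two claims are immediate, and $\tilde u=u$ if $p=0$. If $p>0$, then $u(H^N)=\mu$, while $\tilde u(H^N)\le u'(H^N)+1\le\mu+1\le N/2$. In particular $\tilde u<1$ outside $H^{N/2}$, so $\alpha=p'/p$ works.
\end{proof}

Call $u$ \emph{calibrated} if at most $2Q$ of its entries equal one, and either $p=0$ or $u\ge1/8$ on $H^{Q/2}$.

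\begin{lemma}[Choosing the mass]\label{lem:select}
If $Q\ge12\eps_0^{-1}\log(r/\beta_0)$, there is an efficient $\eps_0$-DP choice of $\mu$ for which $u^\mu$ is calibrated with probability at least $1-\beta_0$.
\end{lemma}
\begin{proof}
Let $\tau(\mu)=\sum_g(2u^\mu(g)-1)_+$. In Lemma~\ref{lem:mass}, $\tilde u\le1/2$ outside $H^N$, so $\tau(\mu)$ has sensitivity at most $3$. Give each $\mu\in\{Q,2Q,4Q,\dots,N/4\}$ the loss
\[
 \max\{\tau(\mu)-Q,\ Q-\tau(2\mu)\},
\]
omitting the second term when $\mu=N/4$. We have $\tau(Q)\le Q$, and the largest candidate with $\tau(\mu)\le Q$ has nonpositive loss. The exponential mechanism thus finds loss at most $Q/2$ with probability $1-\beta_0$. In that case at most $\tau(\mu)\le2Q$ entries equal one.

Suppose that $p>0$ and fewer than $Q/2$ entries exceed $1/8$. The other entries in $H^N$ then sum to more than $\mu/2$, which is impossible for $\mu=N/4$. For smaller $\mu$ it gives $v^{[p/4]}(H^N)>2\mu$, and so $u^{2\mu}\le4u^\mu$. But $\tau(2\mu)\ge Q/2$ means that at least $Q/2$ entries of $u^{2\mu}$ exceed $1/2$, a contradiction.
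\end{proof}

\begin{lemma}[From balance to deletions]\label{lem:delete}
Let $u$ be calibrated, $E\ge0$, and $c\ge8E$ an integer. Suppose
\[
 u(A')\le u(A)+E,\qquad |A'\cap H^{Q/2}|\ge8E,\qquad
 |A'\cap H^t|\le|A\cap H^t|+c\quad(t\le2Q).
\]
Then $v(A)\ge v(A'\setminus R)$, where $R$ consists of the $\min\{c,|A'|\}$ best goods of $A'$.
\end{lemma}
\begin{proof}
Write $v=pu+(v-p)_+$. The second summand is a nonnegative combination of the indicators of $H^t$ for $t\le2Q$. For each of these, $|(A'\setminus R)\cap H^t|=(|A'\cap H^t|-c)_+\le|A\cap H^t|$. The first summand vanishes if $p=0$. Otherwise $u(R)\ge E$, so $u(A'\setminus R)\le u(A)$.
\end{proof}

\subsection{The allocation algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
Let $E$ be a large constant times the expression in \eqref{eq:bound}, and let $Q=2\lceil17kE\rceil$. If $m\le2Q$, a fixed balanced partition is consensus EF$\lceil m/k\rceil$, which suffices. Otherwise pad to exactly $N=2^rQ\le2m$ goods.

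Select each agent's mass by Lemma~\ref{lem:select}, with $\eps_0=\eps/2$ and $\beta_0=\beta/(2n)$. Only one selection sees a changed entry. Form the matrix with the three rows $u_i$, $\one_{H_i^{Q/2}}$ and $\one_{H_i^{2Q}}$ for each agent. For fixed masses, a changed utility moves each of that agent's rows by at most $2$ in $\ell_1$, by Lemma~\ref{lem:mass} in the case of $u_i$. Apply Theorem~\ref{thm:disc} with parameters $\eps/12$ and $\beta/2$. Dividing the segment between the two matrices into six pieces bounds its privacy loss by $\eps/2$.

With probability $1-\beta$, every $u_i$ is calibrated and every row sum is within $E$ of its equal share. Any two bundles then differ by at most $2E$ under $u_i$. Each has at least $16E$ goods of $H_i^{Q/2}$ and at most $2Q/k+E$ goods of $H_i^{2Q}$. Lemma~\ref{lem:delete} applies with error $2E$ and $c=\lceil2Q/k+E\rceil=O(E)$.
\end{proof}

\section{Optimal envy-freeness}\label{sec:ef}
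In this section $k=n\ge2$, $\ell=\log(n/\beta)$ and $L=\ell/\eps$.

\begin{theorem}[Entry-private envy-freeness]\label{thm:ef}
For nonnegative additive utilities and every $m$, an entry-level $\eps$-DP mechanism achieves EF$c$ with probability at least $1-\beta$, where
\[
 c=O\!\left(\frac{\log(n/\beta)}{\eps}\right).
\]
It runs in time $\operatorname{poly}(n,m)$ when $m\le\exp((n/\beta)^n)$.
\end{theorem}

We construct a $C\eps$-DP mechanism for $\eps$ below a small universal constant. Rescaling $\eps$ then proves the theorem. We first describe the two components of the mechanism.

\subsection{A reversible offer procedure}\label{sec:offers}
The procedure distributes $M$ items among $n$ ordered \emph{stacks} $P_1,\dots,P_n$. Its input consists of values $u_a(g)\in[0,1]$ and offsets $o_{aj}\in\mathbb R$, for agents $a\in[n]$ and stacks $j\in[n]$. We add an agent $0$ whose values and offsets are zero. For a public $\vartheta\in[0,1]$, define the size bonus
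\[
 b(t)=\eps^{-1}\log(t+1)+\vartheta t.
\]
Draw independent Laplace variables $\zeta_j$ and $\eta_{aj}$ of scale $1/\eps$.

Each stack makes offers in a fixed sequence. In round $0$, stack $j$ makes an offer to agent $j$ and then to agent $0$. In round $t\ge1$, it takes its $t$th item and makes offers to $0,1,\dots,n$ in turn. Its offer to $a$ in round $t$ has the \emph{score}
\[
 o_{aj}+u_a(\text{first $t$ items of stack $j$})+b(t)+\zeta_j+\eta_{aj}.
\]
Scores increase with $t$, and almost surely no agent sees a tie.

A \emph{state} specifies the offers made so far. For each stack these form an initial segment of its sequence that contains round $0$. Two offers of each stack are \emph{marked}; the earlier is its \emph{first mark} and the later its \emph{second mark}. An agent's lowest-scoring mark is her \emph{anchor}. A state must satisfy three conditions.
\begin{enumerate}
\item[(S1)] For each stack, draw an arc from the recipient of its first mark to the recipient of its second mark. These arcs form a spanning tree on $\{0,\dots,n\}$, directed toward a root.
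\item[(S2)] Every first mark is an anchor. Every unmarked offer that has been made scores below its recipient's anchor.
\item[(S3)] Call the stack containing the root's anchor \emph{active}. In every other stack, the second mark is the last offer made.
\end{enumerate}
The \emph{initial state} consists of round $0$ only, with all offers marked.

In one \emph{step}, the active stack makes its next offer, say to $y$. If it scores below $y$'s anchor, it stays unmarked. Otherwise we mark it and erase an older mark of the same stack. We erase the first mark if $y$ lies in the subtree of that mark's recipient (herself included), and the second mark otherwise.

\begin{lemma}[Reversibility]\label{lem:path}
Fix the noise and the list of items of each stack. A step turns a state into a state, and every state is reached by steps from the initial state.
\end{lemma}
\begin{proof}
\emph{Forward.}
Only a step that marks its offer needs checking. Let $i\to r$ be the arc of the active stack, so $r$ is the root and both old marks are anchors. If $y$ is in the subtree of $i$, the arc becomes $r\to y$ and $i$ becomes the root. Otherwise the arc becomes $i\to y$ and $r$ stays the root. This gives (S1). The new mark scores above $y$'s old anchor. Thus only the new root's anchor changes, and it rises above the erased mark. This gives (S2). All stacks now end at their second marks, so (S3) holds.

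\emph{Backward.}
By induction on the number of offers, it suffices to give every noninitial state a predecessor. If the active stack ends with an unmarked offer, withdraw that offer.

Otherwise all stacks end at their second marks. We claim that the root $r$, who has no first mark, has an unmarked offer. If $r\ge1$, the earliest offer of stack $r$ is one. If $r=0$ and all her round-$0$ offers were marked, they would be second marks and the state would be initial.

Take the root's best unmarked offer, and let $i\to y$ be the arc of its stack. Mark this offer and withdraw the last offer of that stack. The newly marked offer becomes $r$'s anchor, and no other anchor changes. There are two cases.
\begin{itemize}
\item The new mark precedes $i$'s mark. Then the arc becomes $r\to i$, the root is $i$, and $y$ lies in the subtree of $r$.
\item The new mark follows $i$'s mark. Then the arc becomes $i\to r$, the root is $r$, and $y$ lies outside the subtree of $i$.
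\end{itemize}
In both cases we obtain a state in which this stack is active. The withdrawn offer scores above $y$'s anchor. The next step therefore marks it again and erases the mark we added.
\end{proof}

The procedure puts the items in uniformly random order and takes steps from the initial state. A stack that begins a round takes the next item in this order. The run stops when an item is needed and none is left, after $O(nM)$ steps. Agent $i\in[n]$ then receives the stack $\sigma(i)$ on the first edge of her undirected tree path to agent $0$. The map $\sigma$ is a bijection. The output is $\sigma$ together with the unordered sets $P_j$.

\begin{lemma}[Stability of the procedure]\label{lem:stable}
For two inputs, put
\[
 \Delta=\sum_j\max_a|o_{aj}-o'_{aj}|+\sum_g\max_a|u_a(g)-u'_a(g)|.
\]
Their output probabilities agree within $e^{\pm C\eps\Delta}$.
\end{lemma}
\begin{proof}
\emph{Counting orders.}
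A \emph{terminal configuration} consists of ordered stacks that partition the items, and a state in which all items have been taken and the active stack has just completed a round. Fix the noise. By Lemma~\ref{lem:path}, exactly one sequence of steps leads to a given terminal configuration. That sequence determines the order in which the items are taken. Each terminal configuration therefore has probability exactly $1/M!$.

Now fix a \emph{record}: the sets $P_j$, the number of offers made by each stack, the positions of the marks, and the active stack. It determines the output. We may assume that it satisfies all the requirements on a terminal configuration that do not involve scores. We may also assume that each mark is the last offer from its stack to its recipient, as (S2) forces. Any other record has probability zero on both inputs. The record designates the anchors, namely the first marks and the second mark of the active stack.

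\emph{A product formula.}
Fix an order inside each stack. The result is a terminal configuration exactly when each designated anchor scores above its recipient's unmarked offers and below her other marks. Let $w_a$ be the score of $a$'s anchor. Let $x_{aj}$ be $w_a$ minus the noiseless score of the last offer from $j$ to $a$. Write $f$ and $F$ for the Laplace density and distribution function.

For a nonempty stack $j$, let $g$ be its last item and put $d=b(|P_j|)-b(|P_j|-1)$. Given $w$ and $\zeta$, the variable $\eta_{aj}$ contributes the factor
\[
 \begin{cases}
 f(x_{aj}-\zeta_j)&\text{if $a$'s anchor is in stack $j$},\\
 F(x_{aj}-\zeta_j)&\text{if $a$ has offers but no mark there},\\
 1-F(x_{aj}-\zeta_j)&\text{if her only offer there is a non-anchor mark},\\
 \int_0^{u_a(g)+d}f(x_{aj}+z-\zeta_j)\,dz&\text{if she has a non-anchor mark and an earlier offer there},
 \end{cases}
\]
and the factor $1$ if she has no offer there. The last offer to each agent belongs to one of the stack's last two rounds. So these factors depend on the order of $P_j$ only through $g$.

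Multiply the factors of stack $j$, integrate against $f(\zeta_j)\,d\zeta_j$, and sum over $g\in P_j$, omitting the sum if $P_j$ is empty. Call the result $\Phi_j(w)$. Then
\[
 \Prob[\text{record}]=\frac{\prod_{j:P_j\ne\varnothing}(|P_j|-1)!}{M!}
 \int_{\mathbb R^{n+1}}\prod_j\Phi_j(w)\,dw.
\]
Put $\Delta_j=\max_a|o_{aj}-o'_{aj}|+\sum_{g\in P_j}\max_a|u_a(g)-u'_a(g)|$. It suffices to show $\Phi'_j\le e^{C\eps\Delta_j}\Phi_j$.

\emph{Shifting the shared noise.}
Consider an integral against $f(\zeta)\,d\zeta$ of a product of factors evaluated at $x_a-\zeta$. Suppose two factors are of type $f$ or $1-F$ and all others are of type $F$. We claim:
\begin{equation}\label{eq:shift}
 \text{moving every $x_a$ by at most $t$ changes the integral by a factor $e^{\pm5\eps t}$.}
\end{equation}
Indeed, substitute $\zeta-t$ for $\zeta$ after the move. Each argument has then increased by an amount in $[0,2t]$, so no factor $F$ has decreased. The functions $\log f$ and $\log(1-F)$ are $\eps$-Lipschitz. Hence $f(\zeta)$ loses at most $e^{\eps t}$, and each of the two special factors loses at most $e^{2\eps t}$. The reverse bound follows by symmetry.

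Changing the input moves each $x_{aj}$ by at most $\Delta_j$. So \eqref{eq:shift} settles every stack without a factor of the fourth kind. If agent $a$ has such a factor, write
\[
 \Phi_j=\sum_{g\in P_j}\int_0^{u_a(g)+d}\psi(g,z)\,dz,
\]
where $\psi(g,z)$ is an integral covered by \eqref{eq:shift}. Varying $g\in P_j$ and $z\in[0,1+d]$ moves its arguments by at most $1+d\le3/\eps$. Thus $\sup\psi\le C\inf\psi$ on this range. Also $|P_j|\,d\ge(\log2)/\eps$, so $\sup\psi\le C\eps\Phi_j$. Accounting for the change in the integrands and in the limits of integration gives
\[
 \Phi'_j\le e^{5\eps\Delta_j}\bigl(\Phi_j+\Delta_j\sup\psi\bigr)
 \le e^{C\eps\Delta_j}\Phi_j.\qedhere
\]
\end{proof}

From now on, call an event \emph{likely} if it fails with probability at most $\beta/(100n^2)$.

\begin{lemma}[Accuracy of the procedure]\label{lem:accuracy}
\leavevmode
\begin{enumerate}
\item[(i)] Put $Z_i(j)=o_{ij}+u_i(P_j)+b(|P_j|)$. It is likely that $Z_i(j)\le Z_i(\sigma(i))+CL$ for all $i\in[n]$ and all $j$ with $|P_j|\ge3$.
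\item[(ii)] Fix $y\in[0,1]^M$, a stack $j$ and an integer $t\ge1$. Let $Y$ be the $y$-weight of the first $\min\{t,|P_j|\}$ items of the stack. It is likely that $Y\le2t\norm y_1/M+C\ell$ and that $|P_j|\ge t$ implies $Y\ge t\norm y_1/(2M)-C\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It is likely that all noise variables have absolute value at most $CL$. Agent $i$ has a mark in stack $\sigma(i)$. The offer to her in round $|P_j|-2$ of stack $j$ is unmarked, because a later one has been made. By (S2) it scores below that mark. The last two rounds add at most $4+1/\eps$ to its score.

(ii) The claim is trivial for $t>M$. Fix the noise and a sequence of $t'\le t$ distinct items. Given the relative order of the remaining items, at most one arrival order makes stack $j$ begin with this sequence, since every request for an item then has a prescribed answer. The sequence is thus a prefix of the stack with probability at most $(M-t')!/M!$. This is its probability of being a prefix of a uniform permutation. Sum over the minimal sequences that witness a violation, and apply Chernoff bounds for sampling without replacement.
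\end{proof}

\subsection{A coarse consensus partition}
For a partition $B=(B_1,\dots,B_n)$ of a set $G\subseteq[m]$ and a vector $y$, write
\[
 D_j(y)=y(B_j)-y(G)/n,\qquad\text{so that}\qquad\sum_j|D_j(y)|\le2\norm y_1.
\]
We call the index of a good's bundle its \emph{label}. The next lemma permits a large error. What matters is that the error does not depend on $m$ and that each label is almost independent of the others.

\begin{lemma}[Coarse partition]\label{lem:coarse}
Let $0<\delta\le1$. For each $G\subseteq[m]$ there is a law $\nu_G$ on partitions of $G$, depending only on the utilities of goods in $G$, with the following properties.
\begin{enumerate}
\item[(i)] For $h\notin G$, every $B$ and every $j$, we have $\nu_{G\cup\{h\}}(B,h\mapsto j)=e^{\pm\delta}\nu_G(B)/n$.
\item[(ii)] For every agent $i$, bundle $j$ and integer $a$, the vector $y=v_i\one_{\{v_i\le2^a\}}$ satisfies $\E|D_j(y)|\le C2^an^4/\delta$.
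\end{enumerate}
\end{lemma}
\begin{proof}
Use the rows $2^{-a}v_i\one_{\{2^{a-1}<v_i\le2^a\}}$ for $i\in[n]$ and $a\in\mathbb Z$. Their entries lie in $[0,1]$, and each good has a nonzero entry in at most $n$ rows.

\emph{A weight function.}
Let $\varphi_0$ be the density of a sum of four independent uniform variables on $[-1/4,1/4]$. Let $\varphi$ be the probability density proportional to $\varphi_0(t)/(1+t^2)$. It is twice continuously differentiable, supported on $[-1,1]$ and positive inside. It vanishes to order exactly three at $\pm1$, so it is convex near those points. Hence $-\varphi''\le C\varphi$ everywhere.

Put $W(x)=\int\varphi(t)e^{\mathrm itx}\,dt$. Up to a constant factor, $W$ is the convolution of $(\sin(x/4)/x)^4$ with $e^{-|x|}$. Thus $W>0$ and $\log W$ is $1$-Lipschitz. Also $W(0)=1$ and $x^2W(x)=-\int\varphi''(t)e^{\mathrm itx}\,dt$.

\emph{Splitting in two.}
For a set $X$ and $0<\theta\le1/n$, draw $z\in\{-1,1\}^X$ with probability proportional to $\prod_yW(\theta\langle y,z\rangle)$. The product is over the finitely many rows $y$ that do not vanish on $X$. Its average over uniform signs is
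\[
 \int\prod_y\varphi(t_y)\prod_{g\in X}\cos\Bigl(\theta\sum_yt_y\,y(g)\Bigr)\,dt.
\]
Every cosine is positive on the support, because its argument lies in $[-1,1]$. Multiplying the weight by $\theta^2\langle y,z\rangle^2$ replaces one factor $\varphi$ by $-\varphi''\le C\varphi$. Therefore $\E\langle y,z\rangle^2\le C/\theta^2$ for every row.

Adding a good with either sign changes the weight by $e^{\pm n\theta}$. Each extension of $z$ thus has $\frac12e^{\pm2n\theta}$ times the probability of $z$.

\emph{Splitting into $n$ bundles.}
Start with independent uniform labels. For $t=\lceil2n\log m\rceil,\dots,2,1$, choose a uniformly random pair of bundles and split their union afresh with $\theta_t=\delta/(4nt^2)$. Let $\nu_G$ be the final law.

For (i), fix the chosen pairs and the label histories of all goods. Since $\sum_t2n\theta_t\le\delta$, their probability is within $e^{\pm\delta}$ of its value when $h$ follows independent fair coins. Under fair coins the label of $h$ stays uniform. Summing over histories proves (i).

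For (ii), fix a row $y$ and let $\Xi=\sum_jD_j(y)^2$, which is at most $m^2$. Splitting the pair $j,j'$ subtracts $(D_j(y)-D_{j'}(y))^2/2$ from $\Xi$ and adds $\langle y,z\rangle^2/2$. The subtracted term has mean $\Xi/(n-1)$. At the end, therefore,
\[
 \E\,\Xi\le1+\sum_{t\ge1}(1-1/n)^{t-1}\frac C{\theta_t^2}\le\frac{Cn^7}{\delta^2}.
\]
So $\E|D_j(y)|\le Cn^4/\delta$ for every row. Summing agent $i$'s rows of index $a'\le a$ with coefficients $2^{a'}$ proves (ii).
\end{proof}

By (i), conditional on any other labels, a good has label $j$ with probability $e^{\pm2\delta}/n$. Fix $y\in[0,1]^m$ and $\gamma\in[\delta,1]$, and reveal the labels in a fixed order. The total drift of $D_j(y)$ is at most $C\delta\norm y_1/n$, and its total conditional variance is at most $C\norm y_1/n$. By Freedman's inequality and the AM--GM inequality, it is likely that
\begin{equation}\label{eq:conc}
 |D_j(y')|\le C\left(\frac{\gamma\norm y_1}n+\frac\ell\gamma\right)
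\end{equation}
for every restriction $y'$ of $y$ to an initial segment of that order, including $y$ itself.

\subsection{The allocation mechanism}
We will fix a small constant $\kappa\le1$, then $\Gamma$ as a large constant multiple of $L$, and finally the upper bound on $\eps$. Set
\[
 \delta=\kappa\eps/n,\qquad Q=2\lceil n\ell/\eps^2\rceil.
\]
Let $N=2^rQ$, with $r\ge2$, be minimal subject to $N\ge n\ell/\delta^2$ and
\[
 N\ge m\quad\text{if }m\le\exp((n/\beta)^n),\qquad
 N\ge n^7/(\beta\delta^2)\quad\text{otherwise}.
\]
Pad so that there are at least $N$ goods. In the first case there are then exactly $N$, and we replace $\nu_G$ by independent uniform labels. This keeps Lemma~\ref{lem:coarse}(i), and part (ii) will not be needed in that case. In both cases $\log r=O(n\ell)$, so Lemma~\ref{lem:select} applies with $\eps_0=\eps$ and $\beta_0=\beta/(100n^2)$ once $\eps$ is small.

Put $R=\lfloor N/n\rfloor$, $s=8N$, $M=ns$ and $\vartheta=\Gamma/s$, which is at most one for small $\eps$. Let $\operatorname{clip}_a$ denote truncation to $[-a,a]$. The mechanism has five steps.
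\begin{enumerate}
\item Select each agent's mass by Lemma~\ref{lem:select}, and compute $u_i$ as in Section~\ref{sec:normal}.
\item Let the \emph{pool} be $K=\bigcup_iH_i^R$, so $|K|\le N$. Put each good of $K$ into the \emph{reserve} $S$ independently with probability $\eps$.
\item Draw $B\sim\nu_G$ for $G=[m]\setminus S$. With $U_i=u_i(H_i^N\setminus H_i^{N/2})$, set
\[
 o_{ij}=D_j\bigl(u_i\one_{H_i^N}\bigr)
 +\operatorname{clip}_{U_i/n}D_j\bigl(u_i\one_{[m]\setminus H_i^N}\bigr).
\]
\item Run the offer procedure on $S$ together with $M-|S|$ worthless \emph{dummy} items. If some stack has more than $8s$ items, discard the result, place every item in an independent uniform stack, and let $\sigma$ be the identity.
\item Give agent $i$ the bundle $A_i=B_{\sigma(i)}\cup(P_{\sigma(i)}\cap S)$.
\end{enumerate}

\begin{lemma}[Privacy]\label{lem:privacy}
The mechanism is entry-level $C\eps$-DP.
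\end{lemma}
\begin{proof}
Let $V,V'$ differ in one utility of agent $i$. The masses are $\eps$-DP, so fix them. We show that $\sigma$ and the final labels of all goods are jointly private. Let $\mathcal M_{V,K}$ be their law when step~2 uses an arbitrary pool $K$ of size at most $N$.

\emph{Changing the utilities with the pool fixed.}
The law of $S$ does not change. Given $S$, the law of $B$ changes by $e^{\pm2\delta}$, as one sees by removing the changed good in Lemma~\ref{lem:coarse}(i). Fix $S$ and $B$. By symmetry assume $p'\le p$, and pass from $u_i$ to $\tilde u$ and then to $u'_i$ as in Lemma~\ref{lem:mass}.

In the first passage, the values on $H_i^N$ change by at most $1$ in total. Each other value changes by no more than any of the $N/2$ values in $H_i^N\setminus H_i^{N/2}$, hence by at most $2/N$. So the values on $S$ change by at most $3$ in total. The first terms of the offsets change by at most $2$ in total. In the second terms, both the argument and the truncation level are scaled by $\alpha$. Their total change is therefore at most $(1-\alpha)\tilde u(H_i^N\setminus H_i^{N/2})\le1$.

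In the second passage, one value changes, and at most one other good enters or leaves $H_i^N$. Each of the two vectors in the definition of $o_{ij}$ moves by at most $2$ in $\ell_1$. The sum of order statistics $U_i$ moves by at most $1$. So the offsets move by at most $9$ in total.

Lemma~\ref{lem:stable} now applies with $\Delta\le16$, and $\mathcal M_{V',K}=e^{\pm C\eps}\mathcal M_{V,K}$.

\emph{Changing the pool.}
Each of the two actual pools has at most one good outside their intersection. It thus suffices to compare $K$ with $K\cup\{h\}$ for fixed utilities. We have
\[
 \mathcal M_{V,K\cup\{h\}}=(1-\eps)\mathcal M_{V,K}+\eps\mathcal M^h,
\]
where $\mathcal M^h$ is the law when $h$ is forced into the reserve. We show that $\mathcal M^h\le C\mathcal M_{V,K}$ pointwise, which completes the proof.

Fix $S\subseteq K$, a partition $B$ of $G=[m]\setminus(S\cup\{h\})$, and a label $j$ for $h$. Let $\mathcal E$ be an event that specifies $\sigma$ and the labels of $S$. Apart from the common probability of $S$, the contributions to $\mathcal M^h$ and $\mathcal M_{V,K}$ are
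\[
 \nu_G(B)\,\Prob_1[\mathcal E,\ h\in P_j]
 \qquad\text{and}\qquad
 \nu_{G\cup\{h\}}(B,h\mapsto j)\,\Prob_0[\mathcal E].
\]
Here $\Prob_1$ and $\Prob_0$ describe step~4 with $h$ in the reserve and with $h$ added to $B_j$, respectively.

Identify $h$ in the first run with one dummy $h_0$ of the second. The two inputs are at distance $\Delta\le3$: the item contributes at most $1$ and the offsets at most $2$. By Lemma~\ref{lem:stable},
\[
 \Prob_1[\mathcal E,\ h\in P_j]\le C\,\Prob_0[\mathcal E,\ h_0\in P_j].
\]
There are at least $M/2$ dummies, and they are exchangeable. A stack that is not discarded has at most $8s$ items, and after a discard the label of $h_0$ is uniform. Hence $\Prob_0[\mathcal E,\ h_0\in P_j]\le(16/n)\Prob_0[\mathcal E]$. Finally, Lemma~\ref{lem:coarse}(i) gives $\nu_G(B)/n\le e^\delta\nu_{G\cup\{h\}}(B,h\mapsto j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
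Privacy is Lemma~\ref{lem:privacy}. For fairness we use fewer than $100n^2$ events, each likely given the preceding steps of the mechanism. Assume that they all hold.

\emph{Step 1: the reserve.}
Every $u_i$ is calibrated. Put $X_i=u_i(H_i^R)$. Chernoff bounds give
\begin{equation}\label{eq:reserve}
 u_i(S)\ge\eps X_i/2-C\ell,\qquad |S\cap H_i^{2Q}|\le4\eps Q.
\end{equation}

\emph{Step 2: the offsets.}
We show that no offset is truncated and that
\begin{equation}\label{eq:offset}
 |o_{ij}|=|D_j(u_i)|\le\frac{u_i(S)}{20n}+CL.
\end{equation}
Since $N\ge n\ell/\delta^2$, inequality \eqref{eq:conc} with $\gamma=\delta$ bounds $|D_j(y)|$ by $C\rho\delta N/n$ for any fixed vector $y$ with at most $N$ nonzero entries, all in $[0,\rho]$. We split $u_i$ into three parts by rank.

For the part on $H_i^R$, inequality \eqref{eq:conc} with $\gamma=\kappa\eps$ gives the bound $C(\kappa\eps X_i/n+L/\kappa)$.

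The part on $H_i^N\setminus H_i^R$ has entries at most $X_i/R$. Since $N/n\le2R$, it contributes at most $C\delta X_i$.

For the part outside $H_i^N$, let $\rho$ be the $N$th largest entry of $u_i$. This part vanishes if $\rho=0$ or if there are only $N$ goods. Otherwise $p>0$ and $u_i=v_i/p$ from rank $N$ onward. Choose $a$ with $2^{a-1}<p\rho\le2^a$, and let $y=v_i\one_{\{v_i\le2^a\}}/p$. The part equals $y-y\one_{H_i^N}$, and the entries of $y$ are at most $2\rho$. Apply Lemma~\ref{lem:coarse}(ii) and Markov's inequality to $y$, and the bound above to $y\one_{H_i^N}$. The contribution is at most
\[
 C\rho\left(\frac{n^6}{\beta\delta}+\frac{\delta N}n\right)\le\frac{C\rho\delta N}n.
\]
For small $\kappa$ this is at most $\rho N/(2n)\le U_i/n$, so there is no truncation. It is also at most $C\delta X_i$, because $\rho\le X_i/R$.

The three parts total at most $C(\kappa\eps X_i/n+L/\kappa)$. By \eqref{eq:reserve}, fixing $\kappa$ small enough gives \eqref{eq:offset}.

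\emph{Step 3: the stack sizes.}
We claim that $s/8<|P_j|<8s$ for every $j$, so that the result is not discarded. Let agent $i$ receive a smallest stack $P_-$, and let $P_+$ be a largest stack. Then $|P_-|\le s\le|P_+|$. By Lemma~\ref{lem:accuracy}(i) and \eqref{eq:offset},
\[
 u_i(P_+)-u_i(P_-)+\Gamma\,\frac{|P_+|-|P_-|}s\le\frac{u_i(S)}{10n}+CL,
\]
where $C$ does not depend on $\Gamma$.

Suppose $|P_-|\le s/8$ or $|P_+|\ge8s$. Then $|P_+|-|P_-|\ge7s/8$. Use Lemma~\ref{lem:accuracy}(ii) for every agent's values, every stack and $t\in\{s/8,s,8s\}$. In either case it gives $u_i(P_+)-u_i(P_-)\ge u_i(S)/(4n)-C\ell$. This is a contradiction once $\Gamma$ is a large enough multiple of $L$.

\emph{Step 4: the deletions.}
The bonuses of two stacks now differ by at most $8\Gamma+(\log64)/\eps$. Also $o_{ij}=u_i(B_j)-u_i(G)/n$. Lemma~\ref{lem:accuracy}(i) therefore gives $u_i(A_j)\le u_i(A_i)+E$ for all $i,j$, with $E=O(L)$.

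Apply \eqref{eq:conc} to $\one_{H_i^{2Q}}$ with $\gamma=\eps$, revealing the goods in agent $i$'s order. It gives $|D_j(\one_{H_i^t})|\le CL$ for all $t\le2Q$. By \eqref{eq:reserve} and Lemma~\ref{lem:accuracy}(ii) with $t=8s$, each stack has at most $C(\eps Q/n+\ell)\le CL$ goods of $H_i^{2Q}$. Consequently
\[
 |A_j\cap H_i^t|\le|A_i\cap H_i^t|+CL\quad(t\le2Q),\qquad
 |A_j\cap H_i^{Q/2}|\ge\frac{Q/2-4\eps Q}n-CL.
\]
Since $Q/(2n)\ge L/\eps$, the last quantity is at least $8E$ for small $\eps$. Lemma~\ref{lem:delete} gives EF$c$ with $c=O(L)$.

\emph{Running time.}
If $L\ge m$, any fixed allocation suffices. If $L<m\le\exp((n/\beta)^n)$, then $M=\operatorname{poly}(n,m)$ and step~3 uses independent labels. Every step then takes polynomial time.
\end{proof}

\begin{corollary}[Optimal order under entry-level privacy]\label{cor:tight}
Let $n\ge2$, $0<\eps\le1$, $0<\beta<1/50$ and $m\ge n\log(n/\beta)$. The least $c$ for which an entry-level $\eps$-DP mechanism achieves EF$c$ with probability at least $1-\beta$ on every nonnegative additive profile is
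\[
 \Theta\!\left(\min\left\{\frac{\log(n/\beta)}\eps,\ \sqrt{\frac mn\log\frac n\beta}\right\}\right).
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:ef} gives the first upper bound. \citet[Section~7]{D26} achieves $O(1+\sqrt{m\ell/n})$ without reading the utilities, which gives the second.

For the lower bound, \citet[Section~6]{D26} proves $c=\Omega(\ell/\eps')$ for $\eps'$-DP mechanisms whenever $\eps'\le1$, $\beta<1/50$ and $m\ge n\ell/\eps'^2$. An $\eps$-DP mechanism is $\eps'$-DP for $\eps'=\max\{\eps,\sqrt{n\ell/m}\}$, and this choice meets those conditions.
\end{proof}

\section*{Disclosure of AI use}
This paper and its proofs were produced by an AI system.

\end{document}
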